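\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
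\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[$\Lambda$-modules and non-abelian Hodge theory]{$\Lambda$-modules and a residue preserving non-abelian Hodge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of any dimension and $D$ a simple normal crossing divisor. We prove that the moduli spaces of semistable logarithmic flat connections and of semistable logarithmic Higgs bundles, with vanishing Chern classes and arbitrary residues, are diffeomorphic. The diffeomorphism preserves the conjugacy classes of the residues, stability, and the analytic type of the singularities. Both spaces are homeomorphic to an open subset of the character variety of $X\setminus D$.

On a curve we construct such a diffeomorphism for poles of any order, in every rank and degree. Both results come from a criterion for comparing $\Lambda$-modules with $\Gr\Lambda$-modules, valid for the enveloping algebra $\Lambda$ of any holomorphic Lie algebroid.
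\end{abstract}

\maketitle

\section{Introduction}

Flat connections and Higgs bundles on a smooth complex projective variety $X$ are modules over the sheaf $\mathcal D_X$ of differential operators and over its associated graded algebra. Simpson \cite{Si94a} built moduli spaces of modules over a general sheaf of filtered algebras $\Lambda$, and compared the two in this basic case \cite{Si94b}:

\begin{theorem}[Simpson]\label{thm:simpson}
The moduli space of flat connections of rank $r$ on $X$ is homeomorphic to the moduli space of semistable Higgs bundles of rank $r$ with vanishing rational Chern classes.
\end{theorem}

Tortella \cite{To} classified the algebras $\Lambda$ with $\Gr\Lambda\cong\Sym^\bullet\cL$ by pairs $(\cL,\Sigma)$, where $\cL$ is a holomorphic Lie algebroid and $\Sigma$ a cohomology class. For $\Sigma=0$, the $\Lambda$-modules are the flat $\cL$-connections and the $\Gr\Lambda$-modules are the $\cL^*$-valued Higgs sheaves. Every Lie algebroid therefore has a de Rham moduli space $M_\DR$ and a Dolbeault moduli space $M_\Dol$, and one would like to know when Theorem \ref{thm:simpson} holds for them.

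It fails for general $\cL$ (Section \ref{sec:counter}). The main example after $\cT_X$ is the logarithmic tangent bundle, for which $M_\DR$ is Nitsure's moduli space \cite{Ni}. Our main theorem settles this case. By a diffeomorphism of singular spaces we mean a homeomorphism which, together with its inverse, is $C^\infty$ in local embeddings.

\begin{theorem}\label{thm:log}
Let $X$ be a smooth complex projective variety and $D=\sum D_i$ a simple normal crossing divisor. Choose on each $D_i$ a smooth point $x_i$ of $D$. Let $M_\Dol$ and $M_\DR$ be the moduli spaces of semistable logarithmic Higgs sheaves and of semistable logarithmic flat connections, of rank $r$ and with vanishing rational Chern classes.

Then there is a diffeomorphism $\Phi:M_\Dol\to M_\DR$ with the following properties. If $(E,\theta)$ and $(E',\nabla)$ are the polystable objects representing $y$ and $\Phi(y)$, then:
\begin{enumerate}
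\item the residues of $\theta$ and $\nabla$ at $x_i$ are conjugate, for every $i$;
\item their stable summands have the same ranks and multiplicities;
\item the complex analytic germs $(M_\Dol,y)$ and $(M_\DR,\Phi(y))$ are isomorphic.
\end{enumerate}
\end{theorem}

No condition is imposed on the residues: they may be resonant, non-semisimple, and have any complex eigenvalues. On curves we can also allow irregular poles and any degree.

\begin{theorem}\label{thm:curve}
Let $X$ be a smooth projective curve, $D\neq0$ an effective divisor, not necessarily reduced, and $\cL=\cT_X(-D)$. Let $z$ be a local coordinate centred at a point $p$ of $D$. Let $M_\Dol$ and $M_\DR$ be the moduli spaces of $\cL$ in any rank $r$ and degree $d$.

Then there is a diffeomorphism $\Phi:M_\Dol\to M_\DR$ satisfying (2) and (3), such that the polar part of $\nabla$ along $D$ is conjugate under $\GL_r(\cO_D)$ to the polar part of $\theta$, corrected at $p$ by $-\frac dr\frac{dz}{z}\id$.
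\end{theorem}

The correction at $p$ accounts for the residue theorem. In both theorems the two spaces have isomorphic mixed Hodge structures (Corollary \ref{cor:mhs}). In the logarithmic case there is also a Betti side.

\begin{corollary}\label{cor:betti}
In the setting of Theorem \ref{thm:log}, let $M_B^{e}$ be the open subset of the $\GL_r$-character variety of $X\setminus D$ where all eigenvalues of the local monodromies have the form $\exp(-2\pi i\alpha)$ with $|\alpha|<e$. For every sufficiently small $e>0$, both $M_\Dol$ and $M_\DR$ are homeomorphic to $M_B^{e}$.

In particular, their topology depends only on $r$, on $\pi_1(X\setminus D)$ and on the classes of the loops around the $D_i$.
\end{corollary}

Let us compare these statements with what is known. Harmonic metrics give a correspondence between \emph{parabolic} Higgs bundles and \emph{parabolic} connections, due to Simpson \cite{Si90} and Mochizuki \cite{Mo1,Mo2}, and to Biquard and Boalch \cite{BB} for irregular poles on curves. It mixes weights and residues: weight $0$ and eigenvalue $\alpha$ on the Higgs side become weight $\pm2\operatorname{Re}\alpha$ and eigenvalue $\alpha-\bar\alpha$. So it does not in general map $M_\Dol$ to $M_\DR$. It does match the loci with nilpotent residues. There it is a continuous bijection by Bakker, Brunebarbe and Tsimerman \cite{BBT}, and a homeomorphism by Tran \cite{Tr1}.

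The full moduli spaces have been compared on curves for coprime $r$ and $d$, where they are fibres of a smooth semiprojective family as in \cite{HT}. In that case Alfaya and Oliveira \cite{AO} identified their motivic classes and Hodge structures, and de Cataldo and Fernandez Herrero \cite{dCH} studied the logarithmic family over a general base. The spaces considered here are singular in general, and in higher dimension their deformation theory can be obstructed.

We prove that the whole family of $\lambda$-connections is differentiably trivial over the $\lambda$-line. The action of $\C^*$ reduces this to a first order deformation problem at its fixed points. In the logarithmic case we solve that problem by resolving an arbitrary infinitesimal deformation of a fixed point by Rees modules of variations of mixed Hodge structure. The use of such variations in deformation theory comes from \cite{Ha,ES,Le,BBT}, and universal extensions are used in a similar way in \cite{DE}. Functorial splittings are used to compare formal de Rham and Dolbeault neighbourhoods on curves in \cite{BBT,Tr2}. For $D=0$, local triviality of the family is due to Simpson \cite{Si97}. Our argument on curves needs no Hodge theory. It rests on the relation between connections and the determinant of cohomology found in \cite{Fa,BF}. The map $\Phi$ depends on choices, and we do not claim that it comes from a functor.

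The paper is organized as follows. Section 2 fixes the notation for $\lambda$-connections and residues. Section 3 proves the triviality criterion for an arbitrary Lie algebroid. Sections 4 and 5 verify it, proving Theorems \ref{thm:log} and \ref{thm:curve}. Section 6 contains applications, and examples showing the role of the hypotheses.

\section{Lie algebroids}

\subsection{$\lambda$-connections}
Throughout, $X$ is a connected smooth complex projective variety with a fixed ample line bundle. A holomorphic Lie algebroid is a vector bundle $\cL$ with a $\C$-linear Lie bracket and an anchor $a:\cL\to\cT_X$, which preserves brackets and satisfies $[u,fv]=f[u,v]+a(u)(f)v$.

\begin{definition}
Let $S$ be a $\C$-algebra, $\lambda\in S$, and $E$ a coherent sheaf on $X_S=X\times\Spec S$. A \emph{$\lambda$-connection} on $E$ is an $S$-linear map $\nabla:E\to E\otimes\cL^*$ such that
$$
\nabla_u(fe)=f\nabla_ue+\lambda\,a(u)(f)\,e,\qquad [\nabla_u,\nabla_v]=\lambda\nabla_{[u,v]}
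$$
for all $u,v\in\cL$, $f\in\cO_X$ and $e\in E$.
\end{definition}

Integrability is thus part of the definition. For $\lambda=1$ we get flat $\cL$-connections, and for $\lambda=0$ Higgs sheaves. Semistability is understood in the sense of Gieseker: $E$ is torsion free, and no invariant subsheaf has larger reduced Hilbert polynomial.

\subsection{Residues}
Let $Z\subset X$ be a finite subscheme and put
$$\mathfrak k=\ker(a:\cL|_Z\to\cT_X|_Z).$$
If $E$ is locally free, the Leibniz rule shows that a $\lambda$-connection induces an $\cO_Z$-linear map $\Res\nabla:\mathfrak k\to\End(E|_Z)$. We also fix $\delta\in\Hom_{\cO_Z}(\mathfrak k,\cO_Z)$.

\begin{definition}
The \emph{normalized residue} of $(E,\nabla)$ is the pair
$$\res(E,\nabla)=(E|_Z,\ \Res\nabla+\lambda\delta\cdot\id).$$
\end{definition}

For $S=\C$ and $E$ of rank $r$, its isomorphism class is an orbit of $K=\GL_r(\cO_Z)$ in the vector space $\mathfrak p=\Hom_{\cO_Z}(\mathfrak k,\mathfrak{gl}_r(\cO_Z))$.

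\subsection{Basic examples}\label{sec:examples}
In the setting of Theorem \ref{thm:log} we take $\cL=\cT_X(-\log D)$, $Z=\{x_i\}$ and $\delta=0$. If $z$ is a local equation of $D_i$, then $\mathfrak k$ is spanned at $x_i$ by $z\partial_z$, and $\Res\nabla$ is the usual residue.

In the setting of Theorem \ref{thm:curve} we take $\cL=\cT_X(-D)$ and $Z=D$. Then $\mathfrak k=\cL|_D$, and $\Res\nabla\in H^0(\End E\otimes\Omega_X(D)|_D)$ is the polar part. We let $\delta$ be $\frac dr\frac{dz}z$ at $p$ and zero elsewhere.

Every Lie algebroid of rank one on a curve whose anchor is neither zero nor an isomorphism is of this second kind. The class $\Sigma$ of \cite{To} then lies in $H^1(\Omega_X(D))=0$, so Theorem \ref{thm:curve} covers all the algebras $\Lambda$ attached to these Lie algebroids.

\section{Hodge moduli spaces}

In this section $\cL$, $Z$ and $\delta$ are arbitrary.

\subsection{Moduli spaces and the triviality criterion}
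Fix a Chern character in $H^*(X,\Q)$ of rank $r>0$. We apply Simpson's construction \cite[\S\S3--4]{Si94a} over the base $\A^1$. For $m\gg0$ it gives a quasi-projective scheme $R$ parametrizing semistable triples $(\lambda,E,\nabla)$ with this Chern character, together with a basis of $H^0(E(m))$. It also gives a good quotient
$$\pi:R\to M$$
by the general linear group $G$ of changes of basis. The stabilizer of a point of $R$ is the automorphism group of $(E,\nabla)$, and the closed orbits are those of the polystable objects. The fibres $M_0$ and $M_1$ of $\lambda:M\to\A^1$ are $M_\Dol$ and $M_\DR$.

The group $\C^*$ acts on $R$ and $M$ by $t\cdot(\lambda,E,\nabla)=(t\lambda,E,t\nabla)$. A \emph{fixed object} is the polystable Higgs sheaf representing a fixed point of $M$. We write $S[\eps]$ for the dual numbers over $S$.

\begin{definition}
We say that \emph{condition} (T) holds if every fixed object $(E_0,\theta_0)$ is locally free and has the following property. Let $S$ be a local Artin $\C$-algebra with residue field $\C$, let $\lambda\in\mathfrak m_S$, and let $(E,\nabla)$ be a vector bundle with $\lambda$-connection on $X_S$ deforming $(E_0,\theta_0)$. Then $(E,\nabla)$ extends to a vector bundle with $(\lambda+\eps)$-connection $(E',\nabla')$ on $X_{S[\eps]}$ such that
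$$\res(E',\nabla')\cong\res(E,\nabla)\otimes_SS[\eps].$$
\end{definition}

After composing with an automorphism defined over $S$, the last isomorphism can be taken to be the identity modulo $\eps$.

\begin{theorem}\label{thm:criterion}
Assume condition (T). Then all the sheaves parametrized by $R$ are locally free, and there is a diffeomorphism $\Phi:M_0\times\C\to M$ over $\C$ with $\Phi(y,0)=y$. For each $y$, the following do not depend on $\mu\in\C$:
\begin{enumerate}
\item the isomorphism class of the normalized residue of the polystable object representing $\Phi(y,\mu)$;
\item the ranks and multiplicities of its stable summands;
\item the isomorphism class of the analytic germ $(M_\mu,\Phi(y,\mu))$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{The action of $\C^*$}
We use Langer's version of Langton's theorem \cite[\S5]{La1}: a flat family of coherent modules over a Lie algebroid, parametrized by a discrete valuation ring and with semistable generic fibre, can be modified along the special fibre so that this becomes semistable.

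Let $h:M_0\to\bigoplus_{i=1}^rH^0(X,\Sym^i\cL^*)$ be given by the characteristic polynomial, and let $N=h^{-1}(0)$. The functions $\lambda$ and $h$ have positive weights. Hence, if $\{ty\}_{t\geq1}$ is relatively compact in $M$, then $y\in N$. In particular $N$ contains all the fixed points.

\begin{lemma}\label{lem:action}
\begin{enumerate}
\item For every $y\in M$, the limit $\lim_{t\to0}ty$ exists.
\item Every non-empty Zariski closed $G\times\C^*$-invariant subset of $R$ contains a fixed object.
\item $N$ is compact.
\item If $C\subset M$ is compact and $O$ is a neighbourhood of $N$, then $tC\subset O$ for all sufficiently small $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Langer's theorem to the family $(E,t\nabla)$ near $t=0$. The Lie algebroid is $\cL$, with bracket and anchor multiplied by $t\lambda$.

In (2), the image of the subset in $M$ is closed and invariant, so it contains a fixed point. The subset contains the closed orbit over this point.

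For (3) we use the valuative criterion. On a torsion free Higgs sheaf with $h=0$, any product of $r$ operators $\theta_u$ vanishes. So any coherent lattice in the generic fibre generates a coherent $\theta$-invariant lattice, and Langer's theorem applies.

In (4) we may assume that $O$ is open and relatively compact. We claim that some open neighbourhood $O'$ of $N$ satisfies $tO'\subset O$ for all $0<t\leq1$. Otherwise there are points $y_n\in O$ converging to a point of $N$, and a largest $t_n\in(0,1)$ with $t_ny_n\in\partial O$. Since $N$ is invariant, $t_n\to0$. An accumulation point $y\in\partial O$ of the $t_ny_n$ then satisfies $ty\in\overline O$ for all $t\geq1$. So $y\in N$, which is absurd. By (1), every point of $C$ has a neighbourhood that some $t>0$ moves into $O'$, and we conclude by compactness.
\end{proof}

\subsection{From deformations to vector fields}
From now on assume (T). The points of $R$ where $E$ is not locally free form a closed invariant subset, which is empty by Lemma \ref{lem:action}(2).

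Let $\tilde R\to R$ be the $K$-torsor of trivializations of $E|_Z$. It is Zariski locally trivial, and $G\times\C^*$ acts on it, commuting with $K$. The normalized residue is a morphism $\rho:\tilde R\to\mathfrak p$ which is $K$-equivariant, $G$-invariant and of weight one.

Let $\mathcal A$ be the sheaf on $R$ of $K$-invariant vector fields $\xi$ on $\tilde R$ with $\xi(\rho)=0$. Here a vector field is a derivation of the structure sheaf. Choose a local section of $\tilde R$ and restrict $\rho$ to it. Then $\mathcal A$ consists of the pairs $(\eta,k)$, with $\eta$ a vector field on $R$ and $k\in\operatorname{Lie}K\otimes\cO_R$, such that
\begin{equation}\label{eq:A}
\eta(\rho)+[k,\rho]=0.
\end{equation}
So $\mathcal A$ is a coherent $G\times\C^*$-equivariant sheaf.

\begin{lemma}\label{lem:onto}
The map $\mathcal A\to\cO_R$, $\xi\mapsto\xi(\lambda)$, is surjective.
\end{lemma}

\begin{proof}
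The support of the cokernel is closed and invariant. By Lemma \ref{lem:action}(2), it is enough to work at a point $w\in R$ representing a fixed object. By faithful flatness, it is enough to solve \eqref{eq:A} together with $\eta(\lambda)=1$ with coefficients in $\widehat\cO_{R,w}$.

Apply (T) to the universal family over $S_n=\cO_{R,w}/\mathfrak m_w^n$, and lift the basis of $H^0(E(m))$ to $H^0(E'(m))$. We get a morphism $\Spec S_n[\eps]\to R$ extending the inclusion of $\Spec S_n$. This is a derivation $\eta:\cO_{R,w}\to S_n$, and $\eta(\lambda)=1$. The condition on residues says that $\rho+\eps\,\eta(\rho)$ is conjugate to $\rho$ by an element $1+\eps k$, which is \eqref{eq:A}.

The solutions with coefficients in $S_n$ thus form a non-empty affine space of finite dimension. The inverse limit of these spaces is non-empty by the Mittag-Leffler condition.
\end{proof}

Let $W\subset M$ be an affine open subset. A \emph{horizontal field} on $W$ is a $G$-invariant section $\xi$ of $\mathcal A$ over $\pi^{-1}(W)$ with $\xi(\lambda)=1$. Such fields exist by Lemma \ref{lem:onto}, because $\pi^{-1}(W)$ is affine and $G$ is reductive. A horizontal field induces a vector field on $W$, denoted by the same letter. If $\xi$ is horizontal on $W$, then $t^{-1}t_*\xi$ is horizontal on $tW$, where $t_*$ is the push-forward by the action of $t\in\C^*$.

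\subsection{From vector fields to trivializations}
A \emph{smooth horizontal field} is a locally finite sum $v=\sum\varphi_j\xi_j$, where $\xi_j$ is horizontal on $W_j$, the $\varphi_j$ are real $C^\infty$ functions supported in $W_j$, and $\sum\varphi_j=1$. For $\mu\in\C$ consider the differential equation
\begin{equation}\label{eq:ode}
\dot\gamma(s)=\mu\,v(\gamma(s)),\qquad s\in\R.
\end{equation}

\begin{lemma}\label{lem:flow}
Equation \eqref{eq:ode} has unique local solutions in $M$, depending smoothly on $\mu$ and on the initial point. Along a solution, $\lambda$ has derivative $\mu$ and the data (1), (2), (3) of Theorem \ref{thm:criterion} are constant.
\end{lemma}

\begin{proof}
Embed $M$ locally in some $\C^n$. Extend the $\varphi_j$ to smooth functions, and the $\xi_j$ to holomorphic vector fields preserving the ideal of $M$. Let $\gamma$ be the solution in $\C^n$ through a point $\gamma(s_0)\in M$. It is also an integral curve of the time dependent \emph{holomorphic} vector field
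$$\zeta_s=\mu\sum\varphi_j(\gamma(s))\,\xi_j.$$
The local flow of $\zeta_s$ consists of biholomorphisms preserving the ideal of $M$, since generators of this ideal satisfy a linear differential equation along the flow. So $\gamma$ stays in $M$. As $\zeta_s(\lambda)=\mu$ on $M$, the flow identifies the germs of the fibres of $\lambda$ along $\gamma$. This gives (3).

The field $\zeta_s$ comes with a $G\times K$-invariant lift to $\tilde R$. Let $w\in R$ be a point over $\gamma(s_0)$ representing a polystable object $\bigoplus E_i\otimes\C^{m_i}$, with the $E_i$ stable and pairwise non-isomorphic. Integrate the lift from a point of $\tilde R$ over $w$, and let $w(s)$ be the image of this curve in $R$. It lies over $\gamma(s)$. Its normalized residue is constant, because $\zeta_s(\rho)=0$.

By invariance, $w(s)$ is fixed by the stabilizer $\prod\GL_{m_i}$ of $w$. Over the fixed locus of this group, the universal family splits into isotypic components. So $w(s)$ represents $\bigoplus E_i(s)\otimes\C^{m_i}$, where $E_i(s)$ is a deformation of $E_i$. For $s$ near $s_0$ the $E_i(s)$ are stable and pairwise non-isomorphic. Hence $w(s)$ is the polystable representative of $\gamma(s)$, and (1) and (2) are locally constant.
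\end{proof}

The map $\lambda$ is in general not proper, so we must prevent solutions from escaping to infinity.

\begin{lemma}\label{lem:complete}
There is a smooth horizontal field for which all solutions of \eqref{eq:ode} are defined on the whole of $\R$.
\end{lemma}

\begin{proof}
A partition of unity gives some smooth horizontal field $v_0$. Put $v_k=2^{-k}(2^k)_*v_0$. Choose a smooth function $0\leq\chi\leq1$ with compact support, equal to $1$ near $N$, and put $\chi_k(y)=\chi(2^{-k}y)$ for $k\in\mathbb Z$. By Lemma \ref{lem:action}(4), $\chi_k=1$ on any given compact set for $k\gg0$. So the sums
$$
v=\chi_0v_0+\sum_{k\geq1}(\chi_k-\chi_{k-1})v_k,\qquad f=\sum_{l\geq0}2^l(1-\chi_l)
$$
are locally finite, and $v$ is a smooth horizontal field. The function $f\geq0$ is proper, since $f\geq2^l$ outside the support of $\chi_l$. It suffices to show that $v(f)$ is bounded.

Let $A\subset M\setminus N$ be a compact set outside which $\chi_0-\chi_{-1}$ vanishes and $\chi$ is locally constant. By Lemma \ref{lem:action}(4), there is $c$ such that $2^kA\cap2^lA=\emptyset$ for $|k-l|>c$. Apart from the compactly supported term $\chi_0v_0(f)$, the value $v(f)(y)$ is the sum over $k\geq1$ and $l\geq0$ of
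$$
-2^{l-k}\,(\chi_k-\chi_{k-1})(y)\cdot v_0(\chi_{l-k})(2^{-k}y).
$$
This term vanishes unless $y\in2^kA\cap2^lA$. So at most $(c+1)^2$ terms are non-zero, and each is bounded by $2^c\max_{|j|\leq c}\sup_A|v_0(\chi_j)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $v$ as in Lemma \ref{lem:complete}. Let $\Phi(y,\mu)$ be the value at time $1$ of the solution of \eqref{eq:ode} starting at $y$. Following $-\mu v$ for time $1$ from a point of $M_\mu$ gives a smooth inverse. The other assertions are in Lemma \ref{lem:flow}.
\end{proof}

\section{Logarithmic connections}

In this section $\cL=\cT_X(-\log D)$, the rational Chern classes vanish, and $Z$, $\delta$ are as in Section \ref{sec:examples}. We write $U=X\setminus D$ and $\Omega^\bullet=\Omega_X^\bullet(\log D)$.

\subsection{Results from Hodge theory}
For a local system $P$ on $U$ with unipotent local monodromy, $\widehat P$ denotes Deligne's extension with nilpotent residues \cite{De}. The fixed objects are described by the following theorem.

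\begin{theorem}[Langer, Mochizuki, Simpson]\label{thm:fixed}
\begin{enumerate}
\item A slope semistable logarithmic Higgs sheaf with vanishing rational Chern classes is locally free. The torsion free factors of a slope Jordan--H\"older filtration are locally free and have vanishing rational Chern classes.
\item Let $(E,\theta)$ be a slope stable logarithmic Higgs bundle with vanishing rational Chern classes, isomorphic to $(E,t\theta)$ for all $t\in\C^*$. Then $(E,\theta)\cong\Gr_F\widehat V$ for a polarized complex variation of Hodge structure $V$ on $U$ with unipotent local monodromy.
\end{enumerate}
\end{theorem}

Part (1) is the characteristic zero form of \cite[Theorems 2.1 and 2.2]{La2}; see also \cite[\S7]{BBT}. Part (2) is the Kobayashi--Hitchin correspondence of \cite{Si90} and \cite[Chapters 9--10]{Mo1}, for systems of Hodge bundles with trivial parabolic structure.

By a \emph{variation} we mean a graded-polarizable admissible variation of real mixed Hodge structure on $U$ with unipotent local monodromy. We need four standard facts.

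\begin{enumerate}
\item[(H1)] Variations form an abelian category with tensor products and duals. The Hodge filtration extends to a filtration $F$ of $\widehat P$ by subbundles, compatibly with these operations. The functor $P\mapsto\Gr_F\widehat P$ is exact \cite{SZ,Ka}.
\item[(H2)] The groups $H^k(U,P)$ carry functorial mixed Hodge structures, and $H^0(U,P)$ is a constant subvariation of $P$. The Hodge filtration on $H^k(U,P_\C)=\bH^k(X,\widehat P\otimes\Omega^\bullet)$ is induced by the subcomplexes $F^{p-\bullet}\widehat P\otimes\Omega^\bullet$, and the associated spectral sequence degenerates at $E_1$ \cite{Sa}.
\item[(H3)] A class given by a morphism of mixed Hodge structures $\R\to H^1(U,P)$ is the class of an extension of variations $0\to P\to P'\to\R\to0$. This follows from \cite{Sa}: admissible variations are the smooth mixed Hodge modules, and $\operatorname{Ext}^2$ vanishes for mixed Hodge structures.
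\item[(H4)] Let $x$ be a smooth point of $D$, and fix a local equation of $D$ at $x$. Then $(\widehat P_x,F)$ underlies a limit mixed Hodge structure, functorially in $P$ and compatibly with tensor products. The residue is an endomorphism of type $(-1,-1)$ \cite{SZ}.
\end{enumerate}

For a mixed Hodge structure $H$, let $H_\C=\bigoplus I^{p,q}$ be Deligne's splitting \cite[\S3.1]{PS}, and put $H^{(p)}=\bigoplus_qI^{p,q}$. Then $F^p=\bigoplus_{j\geq p}H^{(j)}$. This grading is functorial and compatible with tensor products.

\subsection{Rees modules}
For a variation $P$, the Rees module
$$\mathcal R(P)=\sum_p\lambda^{-p}F^p\widehat P\ \subset\ \widehat P[\lambda,\lambda^{-1}]$$
is a vector bundle on $X\times\A^1$. By Griffiths transversality it carries the $\lambda$-connection $\lambda\nabla$. Its fibre at $\lambda=0$ is the Higgs bundle $\Gr_F\widehat P$. Given an algebra $S$ and $\lambda\in S$, we denote by $P_{S,\lambda}$ the pull-back of $\mathcal R(P)$ to $X_S$.

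For two variations, let $H(P,Q)=H^0(U,P^*\otimes Q)_\C$. This is the space of \emph{all} morphisms of connections $\widehat P\to\widehat Q$. An element $f\in H(P,Q)^{(j)}$ sends $F^p$ to $F^{p+j}$, so it defines
$$f^\flat=\lambda^{-j}f:\mathcal R(P)\to\mathcal R(Q).$$
We extend $f\mapsto f^\flat$ by linearity. Composition is a morphism of mixed Hodge structures, so it respects the gradings, and $(fg)^\flat=f^\flat g^\flat$.

The next lemma says that morphisms between Rees modules, and their effect on residues, can be described without reference to $\lambda$.

\begin{lemma}\label{lem:rees}
Let $S$ be a $\C$-algebra and $\lambda\in S$.
\begin{enumerate}
\item The map $f\mapsto f^\flat$ identifies $H(P,Q)\otimes S$ with the module of morphisms of $\lambda$-connections $P_{S,\lambda}\to Q_{S,\lambda}$.
\item $\bH^1(X,\Gr_F\widehat P\otimes\Omega^\bullet)=\Gr_FH^1(U,P_\C)$, functorially in $P$.
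\item For $x\in Z$ there are isomorphisms $\widehat P_x\otimes S\cong P_{S,\lambda}|_x$. Under them the residue becomes $\Res_x\nabla\otimes1$, and $f^\flat$ becomes $f_x$ for all $f\in H(P,Q)\otimes S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\lambda^{-j}$ in degree $j$ identifies $(\mathcal R(P)\otimes\Omega^\bullet,\lambda\nabla)$ with the Rees complex of the filtered complex in (H2). By degeneration, its $k$-th hypercohomology is
$$\sum_p\lambda^{-p}F^pH^k(U,P_\C)=\bigoplus_p\lambda^{-p}H^k(U,P)^{(p)}\otimes\C[\lambda].$$
These modules are all free, so their formation commutes with any base change. This gives (2), and gives (1) when applied to $P^*\otimes Q$.

For (3), grade $\widehat P_x$ using the limit mixed Hodge structure. Define $\widehat P_x\otimes\C[\lambda]\to\mathcal R(P)|_x$ by sending $e\in\widehat P_x^{(p)}$ to $\lambda^{-p}e$. This is an isomorphism. The residue lowers the degree by one, and
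$$(\lambda\Res_x\nabla)(\lambda^{-p}e)=\lambda^{-(p-1)}(\Res_x\nabla)(e),$$
which is the first assertion. The evaluation $H^0(U,P^*\otimes Q)\otimes P\to Q$ is a morphism of variations. By (H4), an element $f$ of degree $j$ therefore sends $\widehat P_x^{(p)}$ to $\widehat Q_x^{(p+j)}$. Since $f^\flat(\lambda^{-p}e)=\lambda^{-(p+j)}f_x(e)$, the second assertion follows.
\end{proof}

\subsection{Resolutions by variations}
Let $(E_0,\theta_0)$ be a fixed object. By Theorem \ref{thm:fixed}(1), it is a direct sum of slope stable Higgs bundles with vanishing rational Chern classes. Each summand is fixed, since $\C^*$ has no non-trivial finite quotient. So $E_0=\Gr_F\widehat V$ for a polarized complex variation of Hodge structure $V$, which we may take of weight $0$.

Let $W$ be the real variation with $W_\C=V\oplus\overline V\cong V\oplus V^*$. Then
$$\Gr_F\widehat W=E_0\oplus E_0^*.$$
Let $E_1,\dots,E_k$ be the distinct stable summands of this Higgs bundle. Let $\mathcal P$ be the class of variations that are iterated extensions of variations $W\otimes H$, with $H$ a constant mixed Hodge structure.

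\begin{lemma}\label{lem:universal}
For every $P\in\mathcal P$ there is a surjection $P^+\to P$ in $\mathcal P$ such that the induced map $H^1(U,P^*\otimes W)\to H^1(U,(P^+)^*\otimes W)$ is zero.
\end{lemma}

\begin{proof}
Let $H=H^1(U,P^*\otimes W)$. Apply (H3) to
$$\id_H\in H\otimes H^*=H^1(U,P^*\otimes W\otimes H^*).$$
Tensor the resulting extension with $P$ and push it out along $P\otimes P^*\to\R$. We get an extension of variations
$$0\to W\otimes H^*\to P^+\to P\to0.$$
Its connecting map $H^0(U,H\otimes W^*\otimes W)\to H^1(U,P^*\otimes W)$ is the identity, up to sign, on $H\otimes\id_W$. So it is surjective, and the next map in the long exact sequence is zero.
\end{proof}

Now let $S$ be a local Artin algebra as in (T), and $\lambda\in\mathfrak m_S$. We regard the $E_i$ as $\lambda$-connections on $X_S$ annihilated by $\mathfrak m_S$. Let $\mathcal C$ be the category of $\lambda$-connections on $X_S$ that are iterated extensions of the $E_i$. They need not be flat over $S$.

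The $E_i$ have only scalar endomorphisms, and there are no non-zero morphisms between distinct ones. Hence $\mathcal C$ is closed under kernels and cokernels \cite[1.2]{Ri}. Filtering $S$ by ideals with one-dimensional quotients, we see that $\mathcal C$ contains every deformation of $(E_0,\theta_0)$ over $S$. By (H1) it also contains $P_{S,\lambda}$ for every $P\in\mathcal P$.

\begin{proposition}\label{prop:cover}
Every object $E$ of $\mathcal C$ is a quotient of $P_{S,\lambda}$ for some $P\in\mathcal P$.
\end{proposition}

\begin{proof}
We argue by induction on the length of $E$. Take an exact sequence $0\to E_i\to E\to E''\to0$ in $\mathcal C$ and a surjection $P_{S,\lambda}\to E''$. By pull-back we get an extension of $P_{S,\lambda}$ by $E_i$. Since $P_{S,\lambda}$ is locally free and $\mathfrak m_SE_i=0$, this extension is classified by an element of
$$\bH^1\big(X,(\Gr_F\widehat P)^*\otimes E_i\otimes\Omega^\bullet\big).$$
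By Lemma \ref{lem:rees}(2), this group is a direct summand of $\Gr_FH^1(U,P^*\otimes W)_\C$, functorially in $P$. By Lemma \ref{lem:universal}, the extension splits after pull-back to $P^+_{S,\lambda}$. So the surjection $P^+_{S,\lambda}\to E''$ lifts to $E$. Together with the composite $W_{S,\lambda}\to\Gr_F\widehat W\to E_i$, this lift gives a surjection $(P^+\oplus W)_{S,\lambda}\to E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}
By Theorem \ref{thm:criterion} it is enough to verify (T). Fixed objects are locally free by Theorem \ref{thm:fixed}. Let $(E,\nabla)$ be a deformation of $(E_0,\theta_0)$ over $(S,\lambda)$. Applying Proposition \ref{prop:cover} three times, we obtain an exact sequence of $\lambda$-connections
$$
P''_{S,\lambda}\xrightarrow{\ g^\flat\ }P'_{S,\lambda}\xrightarrow{\ f^\flat\ }P_{S,\lambda}\longrightarrow E\longrightarrow0 .
$$
By Lemma \ref{lem:rees}(1), the maps come from elements $f\in H(P',P)\otimes S$ and $g\in H(P'',P')\otimes S$ with $fg=0$. Denote by $\mathcal K$ the complex formed by the first three terms, in homological degrees $2,1,0$.

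We now keep $f$ and $g$, and replace $\lambda$ by $\lambda+\eps$. This gives a complex of $(\lambda+\eps)$-connections
$$
\mathcal K':\qquad P''_{S[\eps],\lambda+\eps}\xrightarrow{\ g^\flat\ }P'_{S[\eps],\lambda+\eps}\xrightarrow{\ f^\flat\ }P_{S[\eps],\lambda+\eps},
$$
and an exact sequence $0\to\mathcal K\xrightarrow{\eps}\mathcal K'\to\mathcal K\to0$. Let $(E',\nabla')=H_0(\mathcal K')$. Since $H_1(\mathcal K)=0$, the sequence
$$0\to E\xrightarrow{\ \eps\ }E'\to E\to0$$
is exact. Hence $E'$ is a vector bundle on $X_{S[\eps]}$, and $(E',\nabla')$ extends $(E,\nabla)$.

Finally let $x\in Z$. By Lemma \ref{lem:rees}(3), $E'|_x$ is the cokernel of
$$f_x:\widehat{P'}_x\otimes S[\eps]\to\widehat P_x\otimes S[\eps],$$
and its residue is induced by that of $\widehat P$. The same description over $S$ gives $E|_x$ and its residue. Since $f$ is defined over $S$, we get $\res(E',\nabla')\cong\res(E,\nabla)\otimes_SS[\eps]$. \qed

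\section{Lie algebroids on curves}

In this section $X$ is a curve of genus $g$, $\cL=\cT_X(-D)$, and $Z$, $\delta$ are as in Section \ref{sec:examples}.

\subsection{Atiyah classes and traces}
Cover $X$ by two affine open sets $U_0,U_1$. Let $S$ be a local Artin algebra with residue field $\C$ and $E$ a vector bundle on $X_S$. Choose ordinary $S$-linear connections $\partial_0,\partial_1$, without poles, on the two open sets. The Atiyah class of $E$ is
$$\at(E)=[\partial_1-\partial_0]\in H^1(\End E\otimes\Omega_X).$$
We normalize $\int:H^1(\Omega_X)\to\C$ so that $\int\tr\at(E)=\deg E$.

\begin{lemma}\label{lem:trace}
For every endomorphism $\phi$ of $E$, we have in $S$
$$\Tr(\phi\,|\,R\Gamma(E))=\int\tr(\phi\,\at(E))+(1-g)\tr\phi .$$
\end{lemma}

\begin{proof}
This is a known form of the Riemann--Roch formula, and we recall the argument. Replacing $E$ by $E(p)$ adds $\tr\phi$ to both sides. So we may assume that $H^1(E)=0$ and that $H^0(E)$ is free. Let $e_i$ be a basis, and $e_i^*\in H^1(E^*\otimes\Omega_X)$ the dual basis.

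On $X\times X$, with diagonal $\Delta$, let $\mathcal F=E\boxtimes(E^*\otimes\Omega_X)$ and $\kappa=\sum e_i\otimes e_i^*\in H^1(\mathcal F)$. By Cauchy's formula, $\kappa$ is a universal multiple of the coboundary of $\id_E$ in
$$0\to\mathcal F\to\mathcal F(\Delta)\to\End E\to0.$$
Its restriction to $\Delta$ is computed from local lifts of $\id_E$ to $\mathcal F(\Delta)|_{2\Delta}$. Such lifts are given by $\tau(z_1,z_2)\,dz_2/(z_2-z_1)$, where $\tau$ is the first order parallel transport of a local connection. Hence $\kappa|_\Delta=c\,\at(E)+c'\id$, with $c\in\C$ and $c'\in H^1(\Omega_X)$ independent of $E$ and $S$.

On the other hand $\int\tr(\phi\,\kappa|_\Delta)=\sum\langle\phi e_i,e_i^*\rangle=\Tr(\phi\,|\,H^0(E))$. The Riemann--Roch theorem for line bundles gives $c=1$ and $\int c'=1-g$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $(E,\nabla)$ be a family of semistable $\lambda$-connections of rank $r$ and degree $d$ over $S$. Let $I$ be a finite $S$-module, and let $\phi\in H^0(\End E\otimes_SI)$ commute with $\nabla$. Then
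$$\int\tr(\phi\,\at(E))=\frac dr\,\tr\phi .$$
\end{proposition}

\begin{proof}
Put $\chi=d+r(1-g)$, and consider on the moduli stack $[R/G]$ the line bundle
$$\Theta=(\det R\Gamma(E))^{\otimes r}\otimes(\det E_p)^{\otimes(-\chi)}.$$
At a polystable point $\bigoplus E_i\otimes\C^{m_i}$, the factor $\GL_{m_i}$ of the automorphism group acts on $\Theta$ by the power $r\chi(E_i)-\chi\operatorname{rk}E_i$ of the determinant. This exponent is zero, since all the $E_i$ have slope $d/r$. By Kempf's descent lemma \cite[Theorem 10.3]{Al}, $\Theta$ is pulled back from $M$. Therefore every automorphism of every family acts trivially on it.

Apply this to the automorphism $1+\phi$ of the pull-back of $(E,\nabla)$ to the ring $S\oplus I$, where $I^2=0$. We get $r\Tr(\phi\,|\,R\Gamma(E))=\chi\tr\phi$, and Lemma \ref{lem:trace} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
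We verify (T). Torsion free sheaves on a curve are locally free. Let $(E,\nabla)$ be a deformation of a fixed object over $(S,\lambda)$.

Choose sections $\delta_j$ of $\Omega_X(D)$ on $U_j$ with polar part $\delta$. Adding $dz/z$ to the exterior derivative gives a connection on $\cO_X(p)$ without pole at $p$. It follows that $[\delta_1-\delta_0]=\frac dr\at(\cO_X(p))$, so $\int[\delta_1-\delta_0]=d/r$.

We look for $E'$ by gluing the trivial extensions of $E|_{U_0}$ and $E|_{U_1}$ by $1+\eps u$, and for $\nabla'$ in the form
$$\nabla'|_{U_j}=\nabla+\eps(\partial_j-\delta_j+b_j),$$
where
$$u\in\Gamma(U_0\cap U_1,\End E(-D)),\qquad b_j\in\Gamma(U_j,\End E\otimes\Omega_X).$$
Each local operator is a $(\lambda+\eps)$-connection, since integrability is automatic when $\cL$ has rank one. As $u$ vanishes along $D$, we have $E'|_D=E|_D\otimes_SS[\eps]$, and the polar part of $\nabla'$ is $\Res\nabla-\eps\delta$. So the normalized residue is unchanged, as required.

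The commutator with $\nabla$ maps $\End E(-D)$ to $\End E\otimes\Omega_X$. The local operators glue for some choice of $u,b_0,b_1$ exactly when the class
$$o=\at(E)-[\delta_1-\delta_0]\id$$
vanishes in the cokernel $Q$ of
$$[\nabla,\cdot\,]:H^1(\End E(-D))\to H^1(\End E\otimes\Omega_X).$$

Let $I=\Hom_\C(S,\C)$. It is enough to show that every $S$-linear map $Q\to I$ kills $o$. By Serre duality, such a map has the form $\int\tr(\phi\,\cdot)$ with $\phi\in H^0(\End E\otimes_SI)$. We have
$$\tr(\phi[\nabla,u])+\tr([\nabla,\phi]u)=\lambda\,\mathrm d\tr(\phi u),$$
and $\int$ vanishes on exact forms. So $\int\tr([\nabla,\phi]u)=0$ for all $u$, and $[\nabla,\phi]=0$ by Serre duality again. Proposition \ref{prop:trace} now gives
$$\int\tr(\phi\,o)=\int\tr(\phi\,\at(E))-\frac dr\tr\phi=0.$$
Thus (T) holds, and Theorem \ref{thm:criterion} applies. \qed

\section{Applications}

\subsection{Cohomology}
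Let $B\subset\mathfrak p$ be a closed $K$-invariant subvariety. For example, $B$ may be the whole space, the closure of an orbit, or the set of residues with given characteristic polynomials. Let $M^B\subset M$ be the set of points whose polystable representative has normalized residue in $B$. It is the image of a closed $G$-invariant subset of $R$, so it is a closed subvariety.

\begin{corollary}\label{cor:mhs}
In the setting of Theorem \ref{thm:log} or \ref{thm:curve}, there are isomorphisms of mixed Hodge structures
$$H^*(M^B_\Dol,\Q)\cong H^*(M^B_\DR,\Q),\qquad H_c^*(M^B_\Dol,\Q)\cong H_c^*(M^B_\DR,\Q).$$
The first is an isomorphism of rings.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:criterion}, $\lambda:M^B\to\C$ is topologically trivial. So the inclusions of the fibres are algebraic maps and homotopy equivalences, which gives the first isomorphism. The sheaves $R^k\lambda_!\Q$ are constant, and by \cite{Sa} they underlie admissible variations of mixed Hodge structure on $\A^1$. These variations are constant by the theorem of the fixed part, and their stalks are the groups $H^k_c$ of the fibres.
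\end{proof}

Topological results on Higgs moduli spaces now pass to Lie algebroid connections. For instance, for $g\geq2$, Maulik and Shen \cite{MS} proved that the intersection Betti numbers of the space $M_\Dol$ of Theorem \ref{thm:curve} do not depend on $d$. The same is therefore true of $M_\DR$.

\subsection{Rescaling residues, and character varieties}
A Higgs field can be multiplied by a scalar, while a connection cannot. Transporting the action of $\C^*$ through $\Phi$, we obtain:

\begin{corollary}
In the setting of Theorem \ref{thm:log}, $\C^*$ acts on $M_\DR$ by diffeomorphisms that preserve stability, and $c\in\C^*$ multiplies the conjugacy classes of the residues by $c$. In particular, if classes $(C_i)$ occur as the residues of a stable logarithmic flat connection with vanishing rational Chern classes, then so do $(cC_i)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
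Let $\nu$ be the largest modulus of an eigenvalue of a residue. It is a continuous function, and $\nu(ty)=|t|\,\nu(y)$ on $M_\Dol$. So
$$y\mapsto\frac{e}{e+\nu(y)}\cdot y$$
is a homeomorphism from $M_\Dol$ onto its open subset $\{\nu<e\}$. By Theorem \ref{thm:log}, this subset is homeomorphic to $M_\DR^e=\{\nu<e\}\subset M_\DR$. It remains to compare $M_\DR^e$ with $M_B^e$. Recall that all objects of $M_\DR$ are locally free.

For $e<1/2$, restriction to $U$ is an exact equivalence between locally free logarithmic flat connections with $\nu<e$ and local systems whose local monodromies satisfy the condition defining $M_B^e$ \cite{De}. For such a connection, $p!\operatorname{ch}_p(E)$ is a linear combination of finitely many classes depending only on $(X,D)$. The coefficients are traces of products of $p$ commuting residues \cite[Appendix B]{EV}. In rank at most $r$ they are bounded by $re^p$. As $p!\operatorname{ch}_p(E)$ is an integral class, it vanishes rationally for all $p\geq1$ once $e$ is small enough.

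The extension of an irreducible local system therefore has vanishing rational Chern classes. It is stable, since it has no invariant subsheaf of intermediate rank. So the extension of any of our local systems is semistable, and it is polystable exactly when the local system is semisimple. Thus monodromy gives a bijection $M_\DR^e\to M_B^e$.

Monodromy varies holomorphically in families. So does Deligne's extension, because it is built from the logarithms of the commuting local monodromies, which are holomorphic functions on our open set. Analytic families define holomorphic maps to $M_\DR$ \cite[\S5]{Si94a}, and good quotients carry the quotient topology \cite{Ne}. Hence the bijection is continuous in both directions.
\end{proof}

\subsection{Examples}\label{sec:counter}
Three examples of rank one show the role of the hypotheses.

Some condition on the Lie algebroid is needed. Let $X=\mathbb P^1$ and $\cL=\cO_X\otimes\mathfrak{sl}_2$, with zero anchor. In degree zero, $M_\Dol=\mathfrak{sl}_2^*$. But $M_\DR$ is a point, since $\mathfrak{sl}_2$ has no non-zero character.

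The poles of higher order in Theorem \ref{thm:curve} cannot be allowed in higher dimension. Let $X=\mathbb P^2$, let $\ell$ be the line at infinity, and let $\cL=\cT_X(-\log\ell)(-2\ell)$. For vanishing Chern classes, $M_\Dol\cong\C^6$ is the space of $1$-forms on $\A^2$ with coefficients of degree at most one. The space $M_\DR\cong\C^5$ consists of the closed ones.

Finally, the condition on Chern classes cannot be removed from Theorem \ref{thm:log}. Let $X=\mathbb P^2$ and $D=0$, and take the Chern character of the ideal sheaf of a point. Then $M_\Dol$ is not empty, while $M_\DR$ is empty.

\end{document}
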